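\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\eb{{\mathbf e}}
\def\pb{{\mathbf p}}
\def\qb{{\mathbf q}}
\def\ub{{\mathbf u}}
\def\vb{{\mathbf v}}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\zb{{\mathbf z}}
\def\Ac{{\mathcal A}}
\def\Fc{{\mathcal F}}
\def\Kc{{\mathcal K}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\Rc{{\mathcal R}}
\def\Tc{{\mathcal T}}
\def\Xc{{\mathcal X}}
\DeclareMathOperator{\conv}{conv}
\let\epsilon\varepsilon
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Cayley sums and Minkowski sums of\\ alcoved and anti-blocking polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52B20, 13P10, 05C17}
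\keywords{Integer decomposition property, Cayley sum, Unimodular triangulation,
Order polytope, Stable set polytope, Perfect graph}

\begin{abstract}
Hibi, Ohsugi and Tsuchiya proved that the Cayley sum and the Minkowski sum of an
order polytope and the stable set polytope of a perfect graph have regular
unimodular triangulations and the integer decomposition property (IDP).
We remove the hypothesis of perfection.
For every alcoved polytope $\Pc$ and every anti-blocking lattice polytope $\Qc$,
each of the two sums is IDP if and only if $\Qc$ is, and the Cayley sum has a
regular unimodular triangulation if and only if $\Qc$ has one, in which case the
Minkowski sum has one too.
The sums are Gorenstein exactly when $\Pc$ is a translate of an order polytope
and $\Qc$ comes from a perfect graph.
The remaining converse is false: we construct a stable set polytope with no
regular unimodular triangulation whose Minkowski sum with the unit cube has one.
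\end{abstract}
\maketitle

\section*{Introduction}

By a {\em lattice polytope} we mean the convex hull of finitely many points of $\ZZ^d$.
Oda \cite{Oda} asked for which lattice polytopes $\Pc,\Qc\subset\RR^d$ the
Minkowski sum satisfies
\begin{equation}\label{eq:oda}
(\Pc+\Qc)\cap\ZZ^d=(\Pc\cap\ZZ^d)+(\Qc\cap\ZZ^d).
\end{equation}
We call $\Pc$ {\em IDP} if, for all $k\ge1$, every lattice point of $k\Pc$ is a
sum of $k$ lattice points of $\Pc$. This holds whenever $\Pc$ has a unimodular
triangulation. The two notions are linked by the {\em Cayley sum}
\[
\Pc*\Qc=\conv\big((\Pc\times\{1\})\cup(\Qc\times\{0\})\big)\subset\RR^{d+1}.
\]
Indeed, if $\Pc*\Qc$ is IDP, then $\Pc+\Qc$ is IDP and \eqref{eq:oda} holds \cite{Tsu}.
In general, neither sum inherits IDP or unimodular triangulations from the
summands (see \cite{Liu}).
For the order polytope $\Oc_P$ of a poset and the stable set polytope $\Qc_G$ of
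a graph, Hibi, Ohsugi and Tsuchiya obtained the following.

\begin{Theorem}[{\cite[Theorem 0.4]{HOT}}]\label{thm:HOT}
Let $P$ be a poset with $d$ elements and $G$ a graph on $[d]=\{1,\dots,d\}$.
Each of $\Oc_P*\Qc_G$ and $\Oc_P+\Qc_G$ is Gorenstein if and only if $G$ is perfect.
If $G$ is perfect, then both sums have regular unimodular triangulations and are
IDP, and \eqref{eq:oda} holds for $\Oc_P$ and $\Qc_G$.
\end{Theorem}

Their triangulation comes from a Gr\"obner basis whose construction needs $G$ to
be perfect. Two neighboring cases are also known.
Chappell, Friedl and Sanyal \cite{CFS} showed that $\Pc*(-\Qc)$ inherits regular,
unimodular and flag triangulations from two anti-blocking polytopes $\Pc$ and $\Qc$.
The Cayley sum of two order polytopes has a regular unimodular triangulation by
\cite[Lemma 4.15]{HPPS}; see \cite[Proposition 6.1]{HOT}.

Our main theorem treats all graphs. More generally, it replaces $\Oc_P$ by any
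alcoved polytope and $\Qc_G$ by any anti-blocking lattice polytope.
The definitions are recalled in Section~\ref{sec:pre}.

\begin{Theorem}\label{thm:main}
Let $\Pc\subset\RR^d$ be an alcoved polytope and $\Qc\subset\RR^d$ an
anti-blocking lattice polytope, both of dimension $d$.
\begin{itemize}
\item[(a)] $\Pc*\Qc$ has a regular unimodular triangulation if and only if $\Qc$
has one, and then $\Pc+\Qc$ has one. The same holds for unimodular
triangulations, and for regular unimodular flag triangulations.
\item[(b)] $\Pc*\Qc$ is IDP $\Longleftrightarrow$ $\Pc+\Qc$ is IDP
$\Longleftrightarrow$ $\Qc$ is IDP.
\item[(c)] The equation \eqref{eq:oda} always holds.
\end{itemize}
Moreover, $\Pc*\Qc$ has codegree $2$, $\Pc+\Qc$ has codegree $1$, and the
following are equivalent{\rm :}
\begin{itemize}
\item[(i)] $\Pc*\Qc$ is Gorenstein{\rm ;}
\item[(ii)] $\Pc+\Qc$ is Gorenstein{\rm ;}
\item[(iii)] $\Pc$ is a lattice translate of an order polytope and $\Qc=\Qc_G$
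for a perfect graph $G$.
\end{itemize}
\end{Theorem}

Unlike that of Theorem~\ref{thm:HOT}, the proof does not use the Strong Perfect
Graph Theorem. It rests on a feature common to the two classes.
Call $\ub\in\ZZ^d$ a {\em Horn vector} if the sum of its negative entries is $0$
or $-1$. Call a lattice polytope, of any dimension, a {\em Horn polytope} if it is
defined by inequalities $\langle\ub,\xb\rangle\le c$ with Horn vectors $\ub$ and
integers $c$. Alcoved polytopes and anti-blocking lattice polytopes are Horn
polytopes, so the next theorem also contains the results on regular unimodular
triangulations quoted above.

\begin{Theorem}\label{thm:horn}
Let $\Pc,\Qc\subset\RR^d$ be Horn polytopes.
\begin{itemize}
\item[(a)] $\Pc*(-\Qc)$ has a (regular) unimodular triangulation if and only if
both $\Pc$ and $\Qc$ have one, and then $\Pc-\Qc$ has one.
\item[(b)] $\Pc*(-\Qc)$ is IDP if and only if both $\Pc$ and $\Qc$ are IDP, and
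then $\Pc-\Qc$ is IDP.
\item[(c)] $(\Pc-\Qc)\cap\ZZ^d=(\Pc\cap\ZZ^d)-(\Qc\cap\ZZ^d)$.
\end{itemize}
\end{Theorem}

In view of Theorem~\ref{thm:main}~(b), one expects that $\Oc_P+\Qc_G$ has a regular
unimodular triangulation only if $\Qc_G$ has one. This is false, and in fact no
criterion in terms of $G$ alone exists.

\begin{Theorem}\label{thm:example}
There is a graph $G$ on $[18]$ such that $\Qc_G$ has no regular unimodular
triangulation and, for posets $P=\{p_1,\dots,p_{18}\}$, the following hold.
\begin{itemize}
\item[(a)] If $p_{18}$ is not maximal in $P$, then $\Oc_P+\Qc_G$ has no regular
unimodular triangulation.
\item[(b)] If $p_{18}$ is comparable to no other element of $P$, then
$\Oc_P+\Qc_G$ has a regular unimodular triangulation.
In particular, $[0,1]^{18}+\Qc_G$ has one.
\end{itemize}
\end{Theorem}

Section~\ref{sec:pre} collects definitions and standard tools.
In Section~\ref{sec:horn} we subdivide the Cayley sum into joins and deduce
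Theorem~\ref{thm:horn}. Section~\ref{sec:gor} deals with the Gorenstein property.
Theorems~\ref{thm:main} and \ref{thm:example} are proved in
Sections~\ref{sec:main} and \ref{sec:example}.
Section~\ref{sec:remarks} gives examples and shows that the Horn condition cannot
be relaxed.

\section{Preliminary}\label{sec:pre}

We write $\eb_1,\dots,\eb_d$ for the unit vectors and ${\bf 1}$ for their sum.
Inequalities, minima and floors of vectors are taken coordinatewise.

First, we recall the polytopes. An {\em alcoved polytope} \cite{LP} is a polytope
defined by inequalities $x_i-x_j\le c_{ij}$ with $c_{ij}\in\ZZ$ and
$0\le i,j\le d$, where $x_0=0$. Its triangulation by alcoves is regular,
unimodular and flag \cite{LP,HPPS}. The smallest simplex of this triangulation
containing a point $\xb$ has the vertices $\lfloor\xb+\theta{\bf 1}\rfloor$,
$0\le\theta<1$. The {\em order polytope} \cite{Sta} of a poset
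$P=\{p_1,\dots,p_d\}$ is the alcoved polytope
\[
\Oc_P=\{\xb\in[0,1]^d: x_i\ge x_j \text{ whenever } p_i\le p_j\}.
\]
Its vertices are the indicator vectors of the poset ideals of $P$.

A $d$-dimensional polytope $\Qc\subset\RR^d_{\ge0}$ is {\em anti-blocking} if
${\bf 0}\le\xb\le\yb\in\Qc$ implies $\xb\in\Qc$. It is then defined by
$\xb\ge{\bf 0}$ and inequalities with nonnegative outer normals \cite{Ful}.
If it is a lattice polytope, it contains $\eb_1,\dots,\eb_d$.
An example is the {\em stable set polytope} $\Qc_G$ of a simple graph $G$ on $[d]$,
the convex hull of the indicator vectors of the stable sets of $G$.
By \cite{Chv}, $G$ is perfect if and only if $\Qc_G$ is defined by $\xb\ge{\bf 0}$
and the inequalities $\sum_{i\in W}x_i\le1$ for the cliques $W$ of $G$.

Second, a $d$-dimensional lattice polytope in $\RR^d$ is {\em reflexive} if it is
defined by inequalities $\langle\ub,\xb\rangle\le1$ with $\ub\in\ZZ^d$.
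The {\em codegree} of $\Pc$ is the least $r\ge1$ such that $r\Pc$ has an interior
lattice point, and $\Pc$ is {\em Gorenstein} if, for this $r$, some lattice
translate of $r\Pc$ is reflexive. By \cite[Theorem 2.6]{BN}, when $\Pc+\Qc$ has
dimension $d$, the Cayley sum $\Pc*\Qc$ is Gorenstein of codegree $2$ if and only
if $\Pc+\Qc$ is Gorenstein of codegree $1$.

Third, let $\omega$ be a height function on the lattice points of $\Pc$.
A {\em cell} of the regular subdivision induced by $\omega$ is the set of lattice
points at which some affine function $\le\omega$ equals $\omega$. We identify a
cell with its convex hull when convenient. Regular, unimodular and flag
triangulations restrict to such triangulations of faces, and IDP passes to faces.
The following facts are standard; see \cite{DRS} and \cite[Section 2]{HPPS}.

\begin{Lemma}\label{lem:tools}
\begin{itemize}
\item[(1)] If $\omega'$ is close enough to $\omega$, each cell of $\omega'$ lies
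in a cell of $\omega$. For small $\epsilon>0$, the function $\omega+\epsilon\eta$
subdivides each cell of $\omega$ according to $\eta$. In particular, a regular
subdivision is refined by a regular triangulation using all points of all cells.
\item[(2)] Every lattice triangulation of a product of two unimodular simplices is
unimodular.
\item[(3)] Let $l\le u$ be integral affine functions on $\Pc$. If $\Pc$ has a
regular unimodular triangulation, then so does the {\em chimney}
$\{(\xb,t):\xb\in\Pc,\ l(\xb)\le t\le u(\xb)\}$. If $\Pc$ is a unimodular simplex,
every triangulation of the chimney using all its lattice points is unimodular.
\item[(4)] Let $\Pc\subset\RR^d$ be $d$-dimensional with a regular unimodular
triangulation, and let $\pb\in\ZZ^d$. If each facet of $\Pc$ is given by an
integral affine inequality $\ell\ge0$ with $\ell(\pb)\ge-1$, then placing $\pb$
gives a regular unimodular triangulation of $\conv(\Pc\cup\{\pb\})$.
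\end{itemize}
\end{Lemma}

Finally, the {\em edge polytope} of a graph on $[n]$ is the convex hull of the
vectors $\eb_a+\eb_b$ of its edges $\{a,b\}$. These vectors span $\RR^n$ if and
only if every component contains an odd cycle. If the graph is moreover connected,
they generate the lattice of integer vectors with even coordinate sum.

\section{A subdivision of $\Pc*(-\Qc)$}\label{sec:horn}

The following lemma is classical in integer programming \cite{CV,Cha}, and the
name of Horn comes from its use in logic \cite{CH}. We include the short proof.

\begin{Lemma}\label{lem:least}
Let $X\subset\RR^d$ be a nonempty polyhedron, bounded from below, defined by
inequalities $\langle\ub,\xb\rangle\le c$ with Horn vectors $\ub$. Then $X$ has a
least element. If all the $c$ are integers, this element is a lattice point.
\end{Lemma}

\begin{proof}
Let $\xb,\yb\in X$ and $\zb=\min(\xb,\yb)$, and consider one of the inequalities.
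If $\ub\ge{\bf 0}$, then $\langle\ub,\zb\rangle\le\langle\ub,\xb\rangle$. If
$u_j=-1$, we may assume $z_j=x_j$, and the same estimate holds. Hence $\zb\in X$,
and a point of $X$ minimizing the coordinate sum is the least element.
Moreover $\langle\ub,\lfloor\xb\rfloor\rangle<\langle\ub,\xb\rangle+1\le c+1$.
So if all the $c$ are integers, then $\lfloor\xb\rfloor\in X$ for all $\xb\in X$,
and the least element equals its own floor.
\end{proof}

For two anti-blocking polytopes, the subdivision in the next theorem is the one
of \cite{CFS}.

\begin{Theorem}\label{thm:join}
Let $\Pc,\Qc\subset\RR^d$ be Horn polytopes. Then $\Pc*(-\Qc)$ has a regular
subdivision whose maximal cells have the form $\Fc*(-\Fc')$, where $\Fc$ and
$\Fc'$ are faces of $\Pc$ and $\Qc$ with the following property.
For all $a,b\ge0$, every $\xb\in a\Fc-b\Fc'$ has a unique expression
$\xb=\pb-\qb$ with $\pb\in a\Fc$ and $\qb\in b\Fc'$. If $a$, $b$ and $\xb$ are
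integral, then so are $\pb$ and $\qb$.
\end{Theorem}

\begin{proof}
Give $(\pb,1)$ the height $\langle{\bf 1},\pb\rangle$ for $\pb\in\Pc$, and give
$(-\qb,0)$ the height $0$ for $\qb\in\Qc$. The height is affine on each of the two
layers, so the maximal cells have the form $\Fc*(-\Fc')$.

Let $\xb=\pb-\qb$ with $\pb\in a\Fc$ and $\qb\in b\Fc'$. The corresponding
combination of lifted points lies in the cone over a lower face. Hence $\pb$
minimizes the coordinate sum on
\[
X=a\Pc\cap(\xb+b\Qc).
\]
This polytope is defined by inequalities with Horn vectors. By
Lemma~\ref{lem:least}, $\pb$ is the least element of $X$, so it is unique.
If $a$, $b$ and $\xb$ are integral, so are the right-hand sides defining $X$, and
hence so is $\pb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
Part (c) is the case $a=b=1$ of Theorem~\ref{thm:join}. The ``only if'' parts of
(a) and (b) hold because $\Pc$ and $-\Qc$ are faces of $\Pc*(-\Qc)$.

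(b) Suppose that $\Pc$ and $\Qc$ are IDP. A lattice point of $k(\Pc*(-\Qc))$ has
the form $(\xb,a)$ with $\xb\in a\Pc-b\Qc$ and $a+b=k$. By (c), applied to $a\Pc$
and $b\Qc$, the point $\xb$ is a sum of $a$ lattice points of $\Pc$ and $b$ lattice
points of $-\Qc$. Thus $\Pc*(-\Qc)$ is IDP. Taking $a=b$ and adding the summands in
pairs shows that $\Pc-\Qc$ is IDP.

(a) Let $\Tc$ and $\Tc'$ be unimodular triangulations of $\Pc$ and $\Qc$.
By the uniqueness in Theorem~\ref{thm:join}, each cell $\Fc*(-\Fc')$ is a join of
its two layers. It is therefore triangulated by the simplices $\sigma*(-\sigma')$
with $\sigma\in\Tc$, $\sigma'\in\Tc'$, $\sigma\subset\Fc$ and $\sigma'\subset\Fc'$.
These triangulations agree on common faces, so they form a triangulation $\Tc''$
of $\Pc*(-\Qc)$. If $\Tc$ and $\Tc'$ are regular, then so is $\Tc''$, by
Lemma~\ref{lem:tools}~(1).

A lattice point in the cone over $\sigma*(-\sigma')$ is given by integers
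$a,b\ge0$ and a lattice point $\pb-\qb$ with $\pb\in a\sigma$ and $\qb\in b\sigma'$.
By Theorem~\ref{thm:join}, $\pb$ and $\qb$ are integral. Hence they are sums of
$a$ vertices of $\sigma$ and $b$ vertices of $\sigma'$. This shows that
$\sigma*(-\sigma')$ is unimodular.

Slicing $\Tc''$ at height $1/2$ and dilating by $2$ gives a subdivision of
$\Pc-\Qc$, which is regular if $\Tc''$ is. Its cells $\sigma-\sigma'$ are
unimodularly equivalent to $\sigma\times\sigma'$. Pulling the vertices in any order
preserves regularity, and gives a unimodular triangulation by
Lemma~\ref{lem:tools}~(2).
\end{proof}

\section{The Gorenstein property}\label{sec:gor}

After a lattice translation, the least element of a Horn polytope is the origin.

\begin{Theorem}\label{thm:gor}
Let $\Pc\subset\RR^d$ be a $d$-dimensional Horn polytope with least element
${\bf 0}$, and let $\Qc\subset\RR^d$ be an anti-blocking lattice polytope.
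Then $\Pc*(-\Qc)$ has codegree $2$, $\Pc-\Qc$ has codegree $1$, and the following
are equivalent{\rm :}
\begin{itemize}
\item[(i)] $\Pc*(-\Qc)$ is Gorenstein{\rm ;}
\item[(ii)] $\Pc-\Qc$ is Gorenstein{\rm ;}
\item[(iii)] $\Qc=\Qc_G$ for a perfect graph $G$, and every facet of $\Pc$ not
containing ${\bf 0}$ is given by $\langle\ub,\xb\rangle\le1$ with
$\ub\in\ZZ_{\ge0}^d$.
\end{itemize}
\end{Theorem}

\begin{proof}
An interior point of $\Pc$ close to ${\bf 0}$ has small positive coordinates, so it
is also interior to $\Qc$. Hence ${\bf 0}$ is interior to $\Pc-\Qc$, and
$({\bf 0},1)$ is interior to $2(\Pc*(-\Qc))$. A Cayley sum has no interior lattice
point, so the codegrees are as stated. By \cite[Theorem 2.6]{BN}, (i) and (ii) are
equivalent. A reflexive polytope has only one interior lattice point, so (ii) means
that $\Pc-\Qc$ itself is reflexive.

((ii) $\Rightarrow$ (iii))
Write $h_\Pc(\ub)=\max_{\xb\in\Pc}\langle\ub,\xb\rangle$. If $\ub$ is a primitive
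outer facet normal of $\Pc$ or of $-\Qc$, then it is one of $\Pc-\Qc$. Therefore
\[
h_\Pc(\ub)+h_\Qc(-\ub)=1,
\]
and both terms are nonnegative integers. If $\ub$ belongs to a facet of $\Pc$ not
containing ${\bf 0}$, then $h_\Pc(\ub)=1$ and $h_\Qc(-\ub)=0$. Since all $\eb_j$
lie in $\Qc$, this gives $\ub\ge{\bf 0}$.

If $\vb\ge{\bf 0}$ is a primitive outer facet normal of $\Qc$, then $h_\Pc(-\vb)=0$.
So $h_\Qc(\vb)=1$, and $\vb$ is the indicator vector of a set $W\subset[d]$.
Let $G$ be the graph in which two vertices are adjacent when they lie in a common
such set $W$. The lattice points of $\Qc$ are the indicator vectors of the stable
sets of $G$. Thus $\Qc=\Qc_G$ is defined by nonnegativity and clique inequalities,
and $G$ is perfect.

((iii) $\Rightarrow$ (ii))
Let $\Kc$ be the cone defined by the facets of $\Pc$ through ${\bf 0}$. It is
defined by Horn vectors and contains a strictly positive vector. For
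$\xb\in\ZZ^d$, Lemma~\ref{lem:least} shows that $\Kc\cap(\xb+\RR^d_{\ge0})$ has a
least element $\pb\in\ZZ^d$. The remaining inequalities of $\Pc$ and $\Qc$ have
nonnegative normals. Hence, for $s>0$, we have $\xb\in s(\Pc-\Qc)$ if and only if
$\pb\in s\Pc$ and $\pb-\xb\in s\Qc$. The infimum of these $s$ is the largest of the
numbers $\langle\ub,\pb\rangle$, for $\ub$ as in (iii), and
$\sum_{i\in W}(p_i-x_i)$, for cliques $W$. It is therefore an integer.

Now let $\langle\vb,\xb\rangle\le c$ define a facet of $\Pc-\Qc$, with $\vb$
primitive. On the cone over this facet the infimum equals $\langle\vb,\xb\rangle/c$.
The lattice points of this cone generate $\ZZ^d$, so $c=1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Alcoved polytopes are closed under negation, and so are lattice translates of order
polytopes. Hence it suffices to prove the theorem for the sums $\Pc*(-\Qc)$ and
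$\Pc-\Qc$. We may assume that the least element of $\Pc$ is ${\bf 0}$. Since $\Pc$
has a regular unimodular triangulation, Theorem~\ref{thm:horn} leaves three points
to prove.

{\em If $\Pc-\Qc$ is IDP, then so is $\Qc$.}
Let $\yb\in k\Qc\cap\ZZ^d$. Then $-\yb\in k(\Pc-\Qc)$. By
Theorem~\ref{thm:horn}~(c), we can write $-\yb=\sum_{i=1}^k(\pb_i-\qb_i)$ with
lattice points $\pb_i\in\Pc$ and $\qb_i\in\Qc$. Since $\pb_i\ge{\bf 0}$, we get
${\bf 0}\le\yb\le\sum_i\qb_i$. Decreasing coordinates of the $\qb_i$ one unit at a
time expresses $\yb$ as a sum of $k$ lattice points of $\Qc$.
(A similar argument appears in \cite{MMOT} for locally anti-blocking polytopes.)

{\em Flag triangulations.}
Let $\Tc$ be the alcove triangulation of $\Pc$, and let $\Tc'$ be a regular
unimodular flag triangulation of $\Qc$. We show that the triangulation $\Tc''$ of
Section~\ref{sec:horn} is flag. Call $(\pb,\qb)\in\Pc\times\Qc$ {\em reducible} if
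$\pb-\vb\in\Pc$ and $\qb-\vb\in\Qc$ for some nonzero $\vb\ge{\bf 0}$. Let $\pb$ and
$\qb$ be relative interior points of $\sigma\in\Tc$ and $\sigma'\in\Tc'$. By the
proof of Theorem~\ref{thm:join}, $\sigma*(-\sigma')$ fails to belong to $\Tc''$
exactly when $(\pb,\qb)$ is reducible. In this case we must find a reducible pair
of vertices of $\sigma$ and $\sigma'$.

We claim that $\pb-\epsilon\eb_j\in\Pc$ for some $j$ with $v_j>0$ and all small
$\epsilon>0$. Otherwise, for each such $j$, some inequality $x_i-x_j\le c_{ij}$ is
tight at $\pb$, and this forces $v_i\ge v_j>0$ (we put $v_0=0$). We obtain a cycle
of tight inequalities. Their sum is $0\le0$, so they are tight on all of $\Pc$,
contrary to $\dim\Pc=d$.

Choose $\theta\in[0,1)$ with $p_j+\theta\in\ZZ$. Then
$\pb'=\lfloor\pb+\theta{\bf 1}\rfloor$ is a vertex of $\sigma$, and
$\pb'-\eb_j=\lfloor\pb-\epsilon\eb_j+\theta{\bf 1}\rfloor\in\Pc$. Since $q_j>0$,
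some vertex $\qb'$ of $\sigma'$ satisfies $\qb'-\eb_j\in\Qc$. So $(\pb',\qb')$ is
reducible, and $\Tc''$ is flag.

For the Minkowski sum we use \cite[Theorem 2.2]{HOT}. It states that, for
full-dimensional polytopes whose lattice points affinely generate $\ZZ^d$, a
squarefree initial ideal of degree at most $\ell$ for the toric ideal of the Cayley
sum yields one for the Minkowski sum. The case $\ell=2$ gives a regular unimodular
flag triangulation of $\Pc-\Qc$.

{\em The Gorenstein property.}
An order polytope satisfies the condition on $\Pc$ in Theorem~\ref{thm:gor}~(iii).
Conversely, under that condition the facets of the alcoved polytope $\Pc$ have the
forms $x_j\ge0$, $x_i\le x_j$ and $x_i\le1$. As $\dim\Pc=d$, the relations
$x_i\le x_j$ generate a partial order. As $\Pc$ is bounded, each $i$ starts a chain
$x_i\le\dots\le x_k\le1$ of such inequalities. Hence $\Pc$ is an order polytope,
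and Theorem~\ref{thm:gor} completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm:example}}\label{sec:example}

Our graph is a modification of the one with which Ohsugi and Hibi \cite{OH} found a
normal edge polytope without regular unimodular triangulations. It was shown in
\cite{MOS} that such examples also exist among stable set polytopes. The
obstruction in Lemma~\ref{lem:no} is that of \cite{OH}. The new point is that
adding one segment removes it.

\subsection{The graph}
Let $H$ be the graph on $[17]$ formed by the pentagon with edges $f_i=\{i,i+1\}$,
where $i$ is read modulo $5$, and the five paths
\[
\begin{array}{lll}
L_1:\ 1,6,7,8,2, & L_2:\ 2,8,9,10,3, & L_3:\ 3,11,12,13,4,\\
L_4:\ 4,14,15,16,5, & L_5:\ 5,17,7,6,1. &
\end{array}
\]
It has $22$ edges and no triangle. Let $C_i$ be the $5$-cycle formed by $L_i$ and
$f_i$. Add to $H$ a vertex $18$ adjacent to $2$, $8$ and $9$, and let $G$ be the
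complement of the resulting graph.

Put $\eb_0={\bf 0}$ and $[a,b;j]=\eb_a+\eb_b+j\eb_{18}$ for $0\le a,b\le17$. We call
$j$ the {\em level}. The vertices of $\Qc_G$ are
\begin{itemize}
\item the points $[a,b;0]$ with $\{a,b\}\in E(H)$ or $a=0$;
\item the points $[a,b;1]$ with $a\in\{8,0\}$ and $b\in\{2,9,0\}$.
\end{itemize}
Let $\Rc=\Qc_G+\conv\{{\bf 0},-\eb_{18}\}$. Its lattice points are these points
together with $[a,b;-1]$ for each point $[a,b;0]$. Let $\Fc$ and $\Fc'$ be the faces
of $\Qc_G$ and $\Rc$ on which $x_1+\dots+x_{17}=2$.

Let $\widetilde H$ be $H$ with a new vertex $t$ adjacent to $2$ and $9$. The
unimodular substitution $\eb_{18}\mapsto\eb_t-\eb_8$ identifies $\Fc$ with the edge
polytope of $\widetilde H$. {\em When we work in $\widetilde H$, the vertex $8$ of
$L_2$ and $C_2$ is replaced by $t$.}

Let $\omega$ be a weight on the edges of $H$ or $\widetilde H$. A {\em potential} is
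a function $w$ on the vertices with $w_a+w_b\le\omega(\{a,b\})$ for every edge.
The edges with equality form its {\em tight graph}. Thus tight graphs are the cells
of the edge polytope. If $g_1,\dots,g_4$ are the edges of $L_i$ from $i$ to $i+1$,
put $D_i=\omega(g_1)-\omega(g_2)+\omega(g_3)-\omega(g_4)$, and let
\[
s_i=\omega(f_{i-1})-D_{i-1}+\omega(f_{i+1})+D_{i+1}-2\omega(f_i).
\]
Then $s_1+\dots+s_5=0$. If $C_i$ is tight, then $2w_i=\omega(f_i)+D_i$ and
$2w_{i+1}=\omega(f_i)-D_i$. Hence, if $C_{i-1}$ and $C_{i+1}$ are both tight,
\begin{equation}\label{eq:s}
s_i=2\big(w_i+w_{i+1}-\omega(f_i)\big).
\end{equation}
In this case $s_i\le0$, with equality if and only if $f_i$ is tight.

\begin{Lemma}\label{lem:no}
The polytope $\Fc$ has no regular unimodular triangulation.
\end{Lemma}

\begin{proof}
For each $i$, the subgraph of $\widetilde H$ induced on $C_{i-1}\cup C_{i+1}$
consists of these two disjoint cycles and the edge $f_i$. It defines a face of
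$\Fc$. Suppose that $\omega$ induces a unimodular triangulation of $\Fc$, and take
the function $w$ on this subgraph that makes both cycles tight.
If $s_i=0$, then by \eqref{eq:s} the whole face is a cell, and it is not a simplex.
If $s_i<0$, the ten edges of the two cycles form a cell. This simplex is not
unimodular, since half the sum of its vertices is a lattice point.
So all $s_i$ are positive, contrary to $\sum_i s_i=0$.
\end{proof}

\subsection{A triangulation of $\Fc'$}
We call the edges
\[
\{7,8\},\quad\{9,10\},\quad\{12,13\},\quad\{15,16\},\quad\{5,17\}
\]
{\em special}. The $i$th of them lies on $L_i$ and on no other path. Let
$\omega^\circ$ be the weight on $H$ equal to $-2$ on the special edges and $0$
elsewhere. Then $D_i=-2$ for all $i$.

\begin{Lemma}\label{lem:coarse}
Let $\Sigma\subset H$ be a tight graph for $\omega^\circ$ with more than one cycle.
Then its only cycles are $C_{i-1}$ and $C_{i+1}$ for some $i\in\{2,3,4,5\}$, and
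$f_i\in\Sigma$. If $i=2$, then $f_5\notin\Sigma$.
\end{Lemma}

\begin{proof}
The pentagon and $C_1,\dots,C_5$ form a basis of the cycle space of $H$ over
$\ZZ/2\ZZ$. The cycles whose expansion does not involve the pentagon are
\[
C_1,\dots,C_5,\qquad C_5+C_1,\qquad C_1+C_2,\qquad C^*=C_5+C_1+C_2.
\]
Call the other cycles {\em long}. A long cycle has even length exactly when it
contains an odd number of special edges. It contains the vertices $3,4,5$, one of
$1,7$, and one of $2,8$. So it shares at least two vertices with every other odd
cycle.

The alternating sum of weights along a tight even cycle is $0$. This fails for long
even cycles, by parity, and for $C_5+C_1$ and $C_1+C_2$, where it is $\pm4$.
So $\Sigma$ has no even cycle. Two cycles of $\Sigma$ therefore share at most one
vertex, and $\Sigma$ has no long cycle.

If $C_i$ is tight, then $w_i=-1$ and $w_{i+1}=1$. If $C^*$ is tight, then
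$w_1=w_3=3$ and $w_2=w_5=-3$. Hence $C^*$ is not tight together with any $C_i$, and
$C_i$ is not tight together with $C_{i+1}$. So the cycles of $\Sigma$ are $C_{i-1}$
and $C_{i+1}$ for some $i$, and $f_i$ is tight.
If $i=1$, then $w_7=w_1=1$ and $w_8=-w_2=1$, which violates the inequality of the
edge $\{7,8\}$. If $i=2$, then $w_1=-1$ and $w_5\le-w_4=-1$, so $f_5$ is not tight.
\end{proof}

\begin{Lemma}\label{lem:face}
The polytope $\Fc'$ has a regular unimodular triangulation.
\end{Lemma}

\begin{proof}
Fix a small $\epsilon>0$. Let $\omega$ be obtained from $\omega^\circ$ by adding
$0,8\epsilon,\epsilon,9\epsilon,7\epsilon$ to the five special edges, in the order
listed. Give each lattice point $[a,b;j]$ of $\Fc'$ the height $\omega(\{a,b\})$,
except that $[5,1;-1]$ gets the height $-5\epsilon$. By Lemma~\ref{lem:tools}~(1),
it suffices to show that, for each maximal cell $Z$, every triangulation of $Z$
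using all its points is unimodular.

Let $Z$ be cut out by the affine function $[a,b;j]\mapsto w_a+w_b+\epsilon\tau j$.
If $\tau<0$, then $Z$ lies in level $-1$ and is not maximal. So $\tau\ge0$.
Forgetting the level maps $Z$ onto the tight graph $\Gamma\subset H$ of $w$ for the
weight $\omega_\tau$, which agrees with $\omega$ except that
\[
\omega_\tau(\{2,8\})=\omega_\tau(\{8,9\})=-\epsilon\tau,\qquad
\omega_\tau(f_5)=-\epsilon\max(5-\tau,0).
\]
Since $\dim Z=17$, the edges of $\Gamma$ span $\RR^{17}$. For $0\le\tau\le5$, the
weight $\omega_\tau$ has
\begin{equation}\label{eq:values}
(s_2,s_3,s_4,s_5)=\epsilon\,(1-\tau,\ 1,\ 1+\tau,\ 1-\tau).
\end{equation}
In this range $\omega_\tau$ is uniformly close to $\omega^\circ$, so $\Gamma$ lies
in a tight graph for $\omega^\circ$. Lemma~\ref{lem:coarse}, \eqref{eq:s} and
\eqref{eq:values} now give the following.
\begin{itemize}
\item[($*$)] If $0\le\tau\le5$ and $\Gamma$ has more than one cycle, then $\tau\ge1$
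and its cycles are $C_{i-1}$ and $C_{i+1}$ with $i\in\{2,5\}$. They lie in one
component of $\Gamma$ only if $f_i\in\Gamma$, which happens only for $\tau=1$.
If $i=2$, then $f_5\notin\Gamma$.
\end{itemize}

{\em Case 1: $\tau=0$, or $\tau=5$ and $f_5\in\Gamma$.}
By ($*$), $\Gamma$ has only one cycle. So it is connected with $17$ edges, and its
edge polytope is a unimodular simplex. Over each edge of $\Gamma$, the points of
$Z$ occupy consecutive levels. Thus $Z$ is a chimney over this simplex, and
Lemma~\ref{lem:tools}~(3) applies.

{\em Case 2: $0<\tau<5$.}
Each edge $g$ of $\Gamma$ has exactly one lift in $Z$. Its level $j(g)$ is $1$ for
$\{2,8\}$ and $\{8,9\}$, is $-1$ for $f_5$, and is $0$ otherwise. Hence $\Gamma$ has
at least $18$ edges. By ($*$), it has exactly $18$ edges, is connected, and contains
$C_{i-1}$, $f_i$ and $C_{i+1}$ for some $i\in\{2,5\}$. In particular, $Z$ is a
simplex.

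Write $s_i=\sum_g c_g\,\omega_\tau(g)$ as in its definition. The integers $c_g$ give
a linear relation among the edge vectors of $\Gamma$. The derivative of
$\omega_\tau(g)$ with respect to $\tau$ is $-\epsilon j(g)$, so \eqref{eq:values}
gives $\sum_g c_g\,j(g)=1$. The same combination of the points of $Z$ is therefore
$\eb_{18}$. As $\Gamma$ is connected and not bipartite, the points of $Z$ generate
all integer vectors with $x_1+\dots+x_{17}$ even. So $Z$ is unimodular.

{\em Case 3: $\tau>5$, or $\tau=5$ and $f_5\notin\Gamma$.}
Now $Z$ has no point of level $-1$, and it contains neither $[2,8;0]$ nor $[8,9;0]$.
So $Z$ is a tight graph in $\widetilde H$ in which the vertex $8$ lies on no cycle.
Every cycle of $\widetilde H-8$ is one of $C_2,\dots,C_5$ or passes through all of
$1,\dots,5$. Two disjoint cycles of $Z$ would thus be $C_{i-1}$ and $C_{i+1}$ with
$i\in\{1,3,4\}$. But the heights on $\widetilde H$ have
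$(s_1,s_3,s_4)=(\epsilon,\epsilon,6\epsilon)$, so \eqref{eq:s} excludes this.
Hence every $17$-simplex with vertices in $Z$ is a connected graph, and is
unimodular.
\end{proof}

\subsection{From $\Fc'$ to $\Rc$}

\begin{Lemma}\label{lem:R}
The polytope $\Rc$ has a regular unimodular triangulation.
\end{Lemma}

\begin{proof}
On $\Fc'$, the coordinate $x_8$ is an integral affine function of the others. Hence
the convex hull of $\Fc'$ and its projection to $x_8=0$ is a chimney over a copy of
$\Fc'$. It has dimension $18$, and it has a regular unimodular triangulation by
Lemmas~\ref{lem:face} and \ref{lem:tools}~(3). It arises from $\Fc'$ by adding the
points $[0,b;0]$ and $[0,b;-1]$ for $b\in\{2,7,9\}$, and $[0,2;1]$, $[0,9;1]$.

We place the remaining points of $\Rc$ one at a time. We place $[0,i;0]$ and then
$[0,i;-1]$, first for $i=4$, next for the other $i\in[17]\setminus\{2,7,9\}$, and
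then for $i=0$. Finally we place $[8,0;1]$ and $[0,0;1]$. It remains to check the
hypothesis of Lemma~\ref{lem:tools}~(4) at each step.

Let $\Xc$ be the polytope obtained just before placing a point of level $0$ or $1$.
Its points of levels $0$ and $-1$ lie over the same set $E$ of pairs. Write a facet
inequality of $\Xc$ as $\ell([a,b;j])=w_a+w_b+\tau j\ge0$, with real numbers
$w_0,\dots,w_{17},\tau$. If $\tau>0$, the facet is $x_{18}\ge-1$, which no new point
violates. Let $\tau\le0$. Then $w$ is determined up to a scalar by equations of two
kinds:
\[
w_a+w_b=0\quad(\{a,b\}\in E),\qquad\qquad w_a=w_b\quad(a,b\in\{0,2,8,9\}).
\]
Indeed, if $\tau=0$, then $w$ defines a facet of the projection of $\Xc$ along
$\eb_{18}$, and the first kind suffices. If $\tau<0$, the facet has no point of level
$-1$. Its points of level $1$ determine $\tau$, and they minimize $w_a+w_b$ over
$\{8,0\}\times\{2,9\}$, possibly enlarged by the pair $(8,0)$. The ties among these
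minimizers are expressed by equations of the second kind.

View the equations as the edges of a graph on $\{0,\dots,17\}$. On one component we
have $w=\pm c$ with $c>0$. On every other component $w=0$, and such a component
contains a cycle with an odd number of equations of the first kind. Scale so that
$c=1/2$ if $w$ has no zero entry, and $c=1$ otherwise. Then $\ell$ is integral.

{\em The point $[0,i;0]$.}
Suppose that $w_0+w_i<-1$. Then $c=1$ and $w_0=w_i=-1$. Since $\{0,b\}\in E$ for
$b=2,7,9$, we get $w_2=w_7=w_9=1$. Also $w_4\ne0$, because $i=4$ or $\{0,4\}\in E$.
A component with $w=0$ exists, and it has no equation of the second kind. So it
contains an odd cycle of $H-\{2,4,7,9\}$. This is impossible, as that graph is a
forest.

{\em The point $[0,i;-1]$.}
Consider a facet of $\conv(\Xc\cup\{[0,i;0]\})$ violated by this point. It has
$\tau>0$, so it contains no point of $\Xc$ of level $0$ or $1$. Hence it is spanned
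by $[0,i;0]$ and a facet of the bottom face of $\Xc$. Let $\ell\ge0$ be the primitive
integral inequality of the latter, not involving $x_{18}$. Our facet is then
$\ell+k(x_{18}+1)\ge0$ with $k=-\ell([0,i;0])>0$. Since $\ell\ge0$ also defines a
facet of $\Xc$, the previous step gives $k=1$. So the value at $[0,i;-1]$ is $-1$.

{\em The points $[8,0;1]$ and $[0,0;1]$.}
Now $[0,0;0]\in\Xc$, so $w_0\ge0$. For $a\in\{8,0\}$ we have $[a,2;1]\in\Xc$, and
therefore $\ell([a,0;1])=\ell([a,2;1])+w_0-w_2\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lem:no}, $\Qc_G$ has no regular unimodular triangulation.

(a) If $p_{18}$ is not maximal, then $P$ is the only poset ideal containing
$p_1,\dots,p_{17}$. So the face of $\Oc_P+\Qc_G$ maximizing $x_1+\dots+x_{17}$ is
${\bf 1}+\Fc$, and Lemma~\ref{lem:no} applies.

(b) Here $\Oc_P=\Pc+\conv\{{\bf 0},\eb_{18}\}$ with
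$\Pc=\Oc_{P\setminus\{p_{18}\}}\times\{0\}$. Hence
\[
\Oc_P+\Qc_G=(\Rc+\eb_{18})-(-\Pc).
\]
The polytope $\Rc+\eb_{18}=\Qc_G+\conv\{{\bf 0},\eb_{18}\}$ is anti-blocking, and it
has a regular unimodular triangulation by Lemma~\ref{lem:R}. The polytope $-\Pc$ is
alcoved. Theorem~\ref{thm:horn}~(a) finishes the proof.
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:main} transfers what is known about $\Qc_G$ to the two sums.

\begin{Example}
Suppose that $G$ becomes bipartite after deleting one vertex. Then the toric ideal
of $\Qc_G$ has a squarefree quadratic initial ideal \cite{EN}. Hence $\Oc_P*\Qc_G$
and $\Oc_P+\Qc_G$ have regular unimodular flag triangulations for every $P$. This
covers odd cycles of length at least $5$, for which the sums are not Gorenstein.
On the other hand, there are graphs for which $\Qc_G$ is not IDP \cite{MOS}. For
these, neither sum is IDP for any $P$, although \eqref{eq:oda} holds.
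\end{Example}

Theorem~\ref{thm:horn} does not extend to three summands, since the Cayley sum of
the order polytopes of three chains need not be IDP \cite{QL}. The Horn condition is
also necessary, in the following sense. Let
\[
\Ac=\conv\big(([0,1]^d\times\{0\})\cup\{2\eb_{d+1}\}\big)\subset\RR^{d+1}.
\]
This is an anti-blocking lattice polytope.

\begin{Proposition}
A $d$-dimensional lattice polytope $\Pc\subset\RR^d$ is a Horn polytope if and only
if the pair $k\Pc\times\{0\}$, $-\Ac$ satisfies Oda's equation for every $k\ge1$.
\end{Proposition}

\begin{proof}
The ``only if'' part follows from Theorem~\ref{thm:horn}~(c). Conversely, let
$\langle\ub,\xb\rangle\le c$ define a facet of $\Pc$, where $\ub$ is primitive and
not a Horn vector. Put $\vb=\frac12\sum_{u_i<0}\eb_i$, so that
$\langle\ub,\vb\rangle\le-1$. Fix a relative interior point $\pb$ of the facet, and
choose $\zb\in\ZZ^d$ with $\langle\ub,\zb\rangle=kc+1$ at distance from $k\pb$
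bounded independently of $k$. For large $k$ we have $\zb+\vb\in k\Pc$. Hence
$(\zb,-1)=(\zb+\vb,0)-(\vb,1)$ lies in $(k\Pc\times\{0\})-\Ac$.
The only lattice point of $\Ac$ with last coordinate $1$ is $({\bf 0},1)$, and
$\zb\notin k\Pc$. So Oda's equation fails.
\end{proof}

We have not characterized the pairs $(P,G)$ for which $\Oc_P+\Qc_G$ has a regular
unimodular triangulation. By Theorems~\ref{thm:main} and \ref{thm:example}, the
question remains only when $\Qc_G$ is IDP but has no such triangulation, and there
the answer can depend on $P$.

\begin{thebibliography}{99}

\bibitem{BN} V. Batyrev and B. Nill, Combinatorial aspects of mirror symmetry,
{\em Contemp. Math.} {\bf 452} (2008), 35--66.

\bibitem{Cha} R. Chandrasekaran, Integer programming problems for which a simple
rounding type algorithm works, in {\em Progress in Combinatorial Optimization},
Academic Press, 1984, 101--106.

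\bibitem{CH} V. Chandru and J. N. Hooker, Extended Horn sets in propositional logic,
{\em J. ACM} {\bf 38} (1991), 205--221.

\bibitem{CFS} T. Chappell, T. Friedl and R. Sanyal, Two double poset polytopes,
{\em SIAM J. Discrete Math.} {\bf 31} (2017), 2378--2413.

\bibitem{Chv} V. Chv\'atal, On certain polytopes associated with graphs,
{\em J. Combin. Theory Ser. B} {\bf 18} (1975), 138--154.

\bibitem{CV} R. W. Cottle and A. F. Veinott, Jr., Polyhedral sets having a least
element, {\em Math. Programming} {\bf 3} (1972), 238--249.

\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos, {\em Triangulations},
Springer, 2010.

\bibitem{EN} A. Engstr\"om and P. Nor\'en, Ideals of graph homomorphisms,
{\em Ann. Comb.} {\bf 17} (2013), 71--103.

\bibitem{Ful} D. R. Fulkerson, Anti-blocking polyhedra,
{\em J. Combin. Theory Ser. B} {\bf 12} (1972), 50--71.

\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos, Existence of
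unimodular triangulations -- positive results,
{\em Mem. Amer. Math. Soc.} {\bf 270} (2021), no. 1321.

\bibitem{HOT} T. Hibi, H. Ohsugi and A. Tsuchiya, Integer decomposition property for
Cayley sums of order and stable set polytopes,
{\em Michigan Math. J.} {\bf 69} (2020), 765--778.

\bibitem{LP} T. Lam and A. Postnikov, Alcoved polytopes, I,
{\em Discrete Comput. Geom.} {\bf 38} (2007), 453--478.

\bibitem{Liu} F. Liu, Ehrhart properties under operations on lattice polytopes,
arXiv:2610.06338.

\bibitem{MOS} K. Matsuda, H. Ohsugi and K. Shibata, Toric rings and ideals of stable
set polytopes, {\em Mathematics} {\bf 7} (2019), 613.

\bibitem{MMOT} K. Mori, R. Motomura, H. Ohsugi and A. Tsuchiya, Algebraic aspects of
unconditional lattice polytopes, arXiv:2605.19586.

\bibitem{Oda} T. Oda, Problems on Minkowski sums of convex lattice polytopes,
arXiv:0812.1418.

\bibitem{OH} H. Ohsugi and T. Hibi, A normal $(0,1)$-polytope none of whose regular
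triangulations is unimodular, {\em Discrete Comput. Geom.} {\bf 21} (1999), 201--204.

\bibitem{QL} Y. Qu and J. Lee, Arithmetic universality and integer decomposition in
disjunctions of three staircase simplices, arXiv:2611.21345.

\bibitem{Sta} R. P. Stanley, Two poset polytopes,
{\em Discrete Comput. Geom.} {\bf 1} (1986), 9--23.

\bibitem{Tsu} A. Tsuchiya, Cayley sums and Minkowski sums of lattice polytopes,
arXiv:1804.10538.

\end{thebibliography}
\end{document}
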